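\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\poly}{poly}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cW{\mathcal W}
\def\HH{\mathbf H}\def\eps{\varepsilon}\def\phi{\varphi}

\title{The rate of convergence of the entropy of hereditary properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hereditary property of $k$-uniform hypergraphs has $2^{\pi\binom nk+o(n^k)}$ members on $n$ labeled vertices, where $\pi$ is a constant known as its \emph{entropy}. For graphs, Alon, Balogh, Bollob\'as and Morris proved that the error term in the exponent is at most $n^{2-\eps}$. We study this error term for every $k$, for properties given by finitely many forbidden induced substructures. We show that it is at most $n^k/(\log^{(k-2)}n)^c$, where the logarithm is iterated $k-2$ times, and that this is best possible apart from the value of $c>0$. In particular, a power saving holds for digraphs, edge-colored graphs and all other binary structures, but fails for $3$-uniform hypergraphs. The upper bound follows from a sampling theorem: a small random substructure of any member of the property is likely to have arbitrarily large blow-ups within the property.
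\end{abstract}
\maketitle

\section{Introduction and main results}

A classical theme of extremal combinatorics is to count the structures of a given order that avoid a list of substructures. For dense structures, the logarithm of this number is known to have a leading term under very general conditions. This paper is about how fast that term is approached.

Fix an integer $k\ge2$ and a finite set $\Sigma$ with $|\Sigma|\ge2$. A \emph{$k$-structure} on a finite set $V$ assigns an element of $\Sigma$ to each $k$-tuple of distinct elements of $V$. Examples are $k$-uniform hypergraphs, or \emph{$k$-graphs}, and, for $k=2$, digraphs, tournaments and edge-colored graphs. More generally, a structure in a finite relational language of arity at most $k$ may be encoded by recording what it induces on each $k$-tuple.

A \emph{hereditary property} is a class $\cP$ of $k$-structures closed under isomorphism and under taking induced substructures. We write $\cP_n$ for the set of its members on $[n]$, and always assume that $\cP_n\ne\emptyset$ for all $n$. The property is \emph{$h$-local} if it contains every structure whose induced substructures on at most $h$ vertices lie in $\cP$. It is \emph{finitely defined} if it is $h$-local for some $h$, that is, if it is given by finitely many forbidden induced substructures.

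Logarithms are to base $2$. By an argument of Bollob\'as and Thomason~\cite{BT95} (see Lemma~\ref{lem:shearer}), the ratio $\log|\cP_n|/\binom nk$ is non-increasing. Its limit $\pi(\cP)$ is the \emph{entropy} of $\cP$, and we are interested in the non-negative quantity
\[
\err_\cP(n)=\log|\cP_n|-\pi(\cP)\binom nk=o(n^k).
\]
For example, almost all triangle-free graphs are bipartite~\cite{EKR}, so their entropy is $1/2$ and their error term is $\Theta(n)$.

The case of graphs is well understood. Following work of Erd\H os, Frankl and R\"odl~\cite{EFR} and of Pr\"omel and Steger~\cite{PS}, the entropy of every hereditary graph property was found by Alekseev~\cite{Al} and by Bollob\'as and Thomason~\cite{BT97}. The rate of convergence was addressed by Balogh, Bollob\'as and Simonovits~\cite{BBS} for monotone properties, and in general by Alon, Balogh, Bollob\'as and Morris~\cite{ABBM}. The latter showed that $\err_\cP(n)\le n^{2-\eps}$ for some $\eps=\eps(\cP)>0$ and all large $n$. Their proof depends on the Erd\H os--Simonovits Stability Theorem, which has no counterpart for general structures.

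Beyond graphs, the entropy has been identified with the limit of an extremal problem. This was done by Kohayakawa, Nagle and R\"odl~\cite{KNR} for $3$-graphs, and by Dotson and Nagle~\cite{DN} and Ishigami~\cite{Is} for $k$-graphs. Using the container method~\cite{BMS,ST}, Terry~\cite{Te1} and Falgas-Ravry, O'Connell and Uzzell~\cite{FOU} treated more general structures. All these results have error term $o(n^k)$. Terry~\cite{Te2} obtained a power saving in every arity when $\pi(\cP)=0$. This leaves the problem of whether the bound of~\cite{ABBM} extends to properties of positive entropy and, if not, of what replaces it. We are not aware of any earlier explicit rate in this generality.

We solve this problem for finitely defined properties. Let $\log^{(0)}n=n$ and $\log^{(j+1)}n=\log\log^{(j)}n$.

\begin{theorem}\label{thm:upper}
For all $h\ge k\ge2$ and every $\Sigma$, there are $c>0$ and $n_0$ such that every $h$-local hereditary property $\cP$ of $k$-structures satisfies, for $n\ge n_0$,
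\[
\err_\cP(n)\le \frac{n^k}{(\log^{(k-2)}n)^{c}}.
\]
\end{theorem}

For $k=2$, this gives the error term of~\cite{ABBM} for every finitely defined property of binary structures. For $k\ge3$ the bound is much weaker than a power saving. Our second result shows that each of its logarithms is needed, even for ordinary hypergraphs.

\begin{theorem}\label{thm:lower}
For every $k\ge3$, there are a finitely defined hereditary property $\cP$ of $k$-graphs and a constant $c>0$ such that, for all large $n$,
\[
\err_\cP(n)\ge \frac{c\,n^k}{(\log^{(k-2)}n)^{k}}.
\]
\end{theorem}

To prove Theorem~\ref{thm:upper}, one has to produce arbitrarily large members of a property from members of order $n$. We do this through the notion of an \emph{inflatable} structure, one that can be blown up indefinitely without leaving the property. We show that most small samples of any member are inflatable. The argument uses no regularity or removal lemma, and it gives the same rate of convergence for extremal densities of substructures (Corollary~\ref{cor:density}).

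Section~\ref{sec:tools} collects notation and two standard inequalities. The sampling theorem, Theorem~\ref{thm:sample}, is stated in Section~\ref{sec:inflatable}, and Theorem~\ref{thm:upper} is derived from it in Section~\ref{sec:count}. Section~\ref{sec:lower} contains the construction for Theorem~\ref{thm:lower}. We prove the sampling theorem in Section~\ref{sec:proof} and mention some open questions in Section~\ref{sec:remarks}.

\section{Notation and tools}\label{sec:tools}

We write $G[S]$ for the structure induced by $G$ on $S$, and $\Theta$ for the finite set of all $k$-structures on $[k]$. Outside Section~\ref{sec:lower}, we fix $h\ge k$ and $\Sigma$, and implicit constants depend only on $k$, $h$ and $\Sigma$. For $x\ge2$, the symbol $\poly(x)$ stands for a quantity bounded by $x^{O(1)}$.

Shannon entropy is denoted by $\HH$. The \emph{distance} between two probability distributions is their total variation distance. The following is a case of Shearer's inequality~\cite{CGFS}; see also~\cite{BT95}.

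\begin{lemma}\label{lem:shearer}
Let $k\le g\le n$. If a family of $k$-structures on $[n]$ induces at most $2^{\gamma\binom gk}$ different structures on each $g$-set, then it has at most $2^{\gamma\binom nk}$ members.\qed
\end{lemma}

We also use Pinsker's inequality, combined with Jensen's inequality, in the following form.

\begin{lemma}\label{lem:pinsker}
Let $Y_1,\dots,Y_b,Z$ be random variables with finite ranges, and suppose that
\[
\sum_j\HH(Y_j\mid Z)-\HH(Y_1,\dots,Y_b\mid Z)\le\eta^2.
\]
Then the expected distance between the law of $(Y_1,\dots,Y_b)$ given $Z$ and the product of its marginals is at most $\eta$.\qed
\end{lemma}

In both of our applications, the hypothesis is obtained by conditioning on more and more variables until the entropy stabilizes. This is the pinning, or correlation rounding, method of Montanari~\cite{Mo} and of Raghavendra and Tan~\cite{RT}.

\section{Inflatable structures}\label{sec:inflatable}

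In this section we state the sampling theorem and deduce its consequence for extremal problems.

\subsection{Blow-ups of samples}

An \emph{$N$-blow-up} of a structure $F$ on $V$ is a structure on $V\times[N]$ in which every $k$-tuple with distinct first coordinates has the same value as its projection has in $F$. Nothing is required of the other tuples.

\begin{definition}
A structure is \emph{inflatable} in $\cP$ if, for every $N$, it has an $N$-blow-up that belongs to $\cP$.
\end{definition}

A triangle-free graph is always inflatable among triangle-free graphs. On the other hand, among graphs of girth at least five, only the edgeless ones are inflatable. Note that a small sample of such a graph is indeed likely to be edgeless. The next result shows that this is a general phenomenon.

\begin{theorem}\label{thm:sample}
There is $C=C(k,h,\Sigma)$ with the following property. Let $\cP$ be an $h$-local hereditary property, let $m\ge h$, and let $G\in\cP_n$, where $\log^{(k-2)}n\ge m^C$. If $S$ is a uniformly random $m$-subset of $[n]$, then $G[S]$ is inflatable in $\cP$ with probability at least $1-k/m$.
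\end{theorem}

We postpone the proof to Section~\ref{sec:proof}.

\subsection{Extremal densities}

Let $\phi$ be an isomorphism-invariant function from $r$-vertex structures to $[0,1]$. For a larger structure $G$, let $\phi(G)$ be the average of $\phi(G[S])$ over all $r$-sets $S$, and put $\ex_\phi(n,\cP)=\max_{G\in\cP_n}\phi(G)$. By averaging, this is non-increasing for $n\ge r$. We denote its limit by $\ex_\phi(\cP)$.

\begin{corollary}\label{cor:density}
If $\cP$ is an $h$-local hereditary property and $C$ is as in Theorem~\ref{thm:sample}, then
\[
\ex_\phi(n,\cP)\le\ex_\phi(\cP)+O\big(r^2(\log^{(k-2)}n)^{-1/C}\big).
\]
\end{corollary}

\begin{proof}
Let $m=\lfloor(\log^{(k-2)}n)^{1/C}\rfloor$. We may assume that $m\ge\max\{h,r\}$. Let $F$ be an inflatable structure on $m$ vertices. A random $r$-set in a blow-up of $F$ has distinct first coordinates with probability at least $1-r^2/m$, so $\phi(F)\le\ex_\phi(\cP)+r^2/m$.

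For $G\in\cP_n$, the value $\phi(G)$ is the expectation of $\phi(G[S])$ over a random $m$-set $S$. Hence Theorem~\ref{thm:sample} gives $\phi(G)\le\ex_\phi(\cP)+(r^2+k)/m$.
\end{proof}

\section{Estimation of $|\cP_n|$}\label{sec:count}

Here we prove Theorem~\ref{thm:upper}, by comparing $\log|\cP_n|$ with an extremal problem to which Corollary~\ref{cor:density} applies.

As in~\cite{FOU,Te1}, a \emph{template} $T$ on $V$ assigns to each $k$-set $e\subseteq V$ a non-empty set $T(e)$ of structures on $e$. A \emph{realization} of $T$ is a structure $G$ on $V$ with $G[e]\in T(e)$ for all $e$. Let $\ent(T)$ be the average of $\log|T(e)|$ over all $e$, and let $\cP^*$ be the class of templates all of whose realizations lie in $\cP$.

Templates are themselves $k$-structures, with the non-empty subsets of $\Theta$ as values. If $\cP$ is hereditary and $h$-local, then so is $\cP^*$. Counting realizations shows that
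\begin{equation}\label{eq:template}
\ent(T)\le \log|\cP_n|\Big/\binom nk\qquad\text{for all }T\in\cP^*_n.
\end{equation}
The next lemma is an approximate converse. It plays the role of the container theorems in~\cite{FOU,Te1}. We give a direct proof, in the spirit of Kozma and Samotij~\cite{KS}.

\begin{lemma}\label{lem:template}
Let $\cP$ be an $h$-local hereditary property. Put $b=\binom hk$, $a=1/(16bh)$ and $q=\lfloor n^a\rfloor$. For large $n$, there is $T\in\cP_q^*$ such that
\[
\log|\cP_n|\Big/\binom nk\le\ent(T)+O(n^{-a}).
\]
\end{lemma}

\begin{proof}
Let $G$ be uniformly distributed on $\cP_n$, and let $Z_s$ list the structures $G[e]$ for all $k$-sets $e$ that meet $[s]$. For a $k$-set $e$ disjoint from $[s]$, put $H_s=\HH(G[e]\mid Z_s)$. By symmetry, this does not depend on $e$. The sequence $H_s$ is non-increasing and lies in $[0,\log|\Theta|]$, so there is $s\le h\sqrt n$ with $H_s-H_{s+h}=O(n^{-1/2})$. Fix this $s$. We have
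\begin{equation}\label{eq:Hs}
\log|\cP_n|=\HH(G)\le\binom nkH_s+O(n^{k-1/2}).
\end{equation}

Let $S$ be an $h$-set disjoint from $[s]$, and let $e$ be a $k$-subset of $S$. Every other $k$-subset of $S$ meets $S\setminus e$. Hence the entropy of $G[e]$, given $Z_s$ and the structures on all these other subsets, is at least $H_{s+h-k}\ge H_{s+h}$. By the chain rule,
\[
\sum_{e\subseteq S}\HH(G[e]\mid Z_s)-\HH(G[S]\mid Z_s)\le b(H_s-H_{s+h})=O(n^{-1/2}).
\]
By Lemma~\ref{lem:pinsker}, the law of $G[S]$ given $Z_s$ has expected distance $O(n^{-1/4})$ from the product of its $b$ marginals.

Let $\eta=n^{-1/(8b)}$. Define a random template $T$ on $[n]\setminus[s]$ by letting $T(e)$ consist of the values that $G[e]$ takes with probability at least $\eta$ given $Z_s$. If $T[S]$ has a realization outside $\cP$, then the above distance is at least $\eta^b$. This event therefore has probability $O(n^{-1/8})$. For a fixed $q$-set $Q$ disjoint from $[s]$, it follows that $T[Q]\notin\cP^*$ with probability $O(q^hn^{-1/8})=O(n^{-a})$.

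Finally, the values outside $T(e)$ have total conditional probability at most $|\Theta|\eta$. Thus
\[
H_s\le\mathbb E\log|T(e)|+O(\eta\log(1/\eta))\le\mathbb E\ent(T[Q])+O(n^{-a}).
\]
Since $\ent$ is bounded, some outcome has $T[Q]\in\cP^*$ and $\ent(T[Q])\ge H_s-O(n^{-a})$. The lemma follows from~\eqref{eq:Hs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Corollary~\ref{cor:density} to $\cP^*$, with $r=k$ and $\phi=\ent/\log|\Theta|$. By~\eqref{eq:template}, we have $\ex_\phi(\cP^*)\log|\Theta|\le\pi(\cP)$. So the template given by Lemma~\ref{lem:template} satisfies
\[
\ent(T)\le\pi(\cP)+O\big((\log^{(k-2)}q)^{-1/C}\big)
\]
for a constant $C$. For large $n$, both $n^a$ and $\log^{(k-2)}q$ are at least $(\log^{(k-2)}n)^{a/2}$, and the theorem follows.
\end{proof}

\section{Properties with slowly converging entropy}\label{sec:lower}

This section is devoted to Theorem~\ref{thm:lower}. Fix $k\ge3$. The members of our property encode an auxiliary structure, which may contain a path joining two sets $A$ and $B$. Such a path of length $K$ earns extra entropy of order $K^{-k}$. It also forces a $K$-coloring of the $(k-1)$-subsets of a set $X$ with no monochromatic $k$-set. Ramsey's theorem rules this out when $K$ is fixed and $X$ is large, but it is possible when $K$ has order $\log^{(k-2)}n$.

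The use of auxiliary parts to recognize the other parts is familiar from work on finitely forcible graph limits; see, for instance,~\cite{GKL}.

\subsection{The construction}

Let $R$ be a large integer, to be fixed in Lemma~\ref{lem:poly}. We use $R$ \emph{sorts}. Three of them are called $X$, $Z_0$ and $Z_1$, and the others are \emph{markers}. We select two markers $M_0,M_1$ and two disjoint sets $\cW_0,\cW_1$ of $20$ further markers each. These $42$ markers and $X,Z_0,Z_1$ are the \emph{special} sorts.

When vertices are assigned sorts, we use the name of a sort for the set of its vertices, which may be empty. We also write $Z=Z_0\cup Z_1$, and $W_t$ for the union of the sorts in $\cW_t$.

\begin{definition}
A \emph{skeleton} on $V$ consists of an assignment of sorts to the vertices, sets $A\subseteq Z_0$ and $B\subseteq Z_1$, equivalence relations $\sim_0$ on $Z$ and $\sim_1$ on $Z\setminus(A\cup B)$, and a set $N(e)\subseteq Z$ for each $(k-1)$-set $e\subseteq X$, subject to the following conditions.
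\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Each of $A$ and $B$ is empty or a \emph{cell}, where a cell is a class of the restriction of $\sim_0$ to $Z_0$ or to $Z_1$. The relations $\sim_0$ and $\sim_1$ agree on pairs of vertices of the same sort outside $A\cup B$.
\item The sets $N(e)$ form a chain under inclusion, and $A\subseteq N(e)\subseteq Z\setminus B$.
\item If $u\sim_tv$ for some $t$, then there is no $k$-set $S\subseteq X$ such that $u\in N(e)$ and $v\notin N(e)$ for all $(k-1)$-sets $e\subseteq S$.
\end{enumerate}
\end{definition}

Skeletons restrict to subsets, and their defining conditions can be checked on sets of at most $2k$ vertices. A \emph{$t$-block} is a class of $\sim_t$. It consists of one cell, or of two cells of different sorts. A chain of subsets consists of initial segments of some linear order, so there are only $2^{O(n^{k-1}\log n)}$ skeletons on $[n]$.

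The \emph{kind} of a vertex records its sort and whether it lies in $A\cup B$. There are $R+2\le2^{R-3}$ kinds, so we may give each kind a different set of markers as its \emph{code}. A $k$-graph \emph{realizes} a skeleton if it obeys the rules below. A \emph{free} set may be an edge or not.
\begin{enumerate}[label=(R\arabic*)]
\item A set made of $k-1$ vertices of a marker $j$ and one more vertex $v$ is an edge if and only if $j$ belongs to the code of $v$.
\item A set made of $u,v\in Z$ and $k-2$ vertices of $M_t$ is an edge if and only if $u\sim_tv$.
\item A set made of a $(k-1)$-set $e\subseteq X$ and $v\in Z$ is an edge if and only if $v\in N(e)$.
\item A set made of $u,v\in Z$ and $k-2$ vertices of $W_t$ is free if exactly one of the statements ``$u$ and $v$ have the same sort'' and ``$u\sim_tv$'' holds. Otherwise it is a non-edge.
\item A set made of $k-1$ vertices of $A$ and one vertex of $B$ is free.
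\item Any other $k$-set is free if its vertices have $k$ different sorts. Otherwise it is a non-edge.
\end{enumerate}
Since $k\ge3$, no set falls under two rules. Rule (R1) is unambiguous, because all vertices of a marker have the same kind. Let $\cQ$ be the hereditary property of $k$-graphs that realize some skeleton.

\subsection{Counting free sets}

Let $\Delta$ be the simplex of probability vectors $x$ indexed by the sorts. Denote the coordinates of $Z_0$ and $Z_1$ by $z_0$ and $z_1$, let $w_t$ be the sum of the coordinates in $\cW_t$, and put $\omega_t=w_t^{k-2}/(k-2)!$.

Let $e_k$ be the $k$th elementary symmetric polynomial. Obtain $e_k^-$ from it by deleting the monomials that consist of $z_0z_1$ and $k-2$ variables, all from one of $\{M_0\}$, $\{M_1\}$, $\cW_0$ and $\cW_1$. Define
\[
p(x)=e_k^-(x)+\tfrac12(z_0^2+z_1^2)(\omega_0+\omega_1),\qquad p^*=\max_{x\in\Delta}p(x).
\]
Given a skeleton $\sigma$, give a set $C\subseteq Z_i$ the \emph{weight} $|C|_x=z_i|C|/|Z_i|$, with $|\emptyset|_x=0$, and put
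\begin{equation}\label{eq:psigma}
p_\sigma(x)=p(x)-\sum_{t=0}^1\frac{\omega_t}2\sum_{t\text{-blocks }D}\big(|D\cap Z_0|_x-|D\cap Z_1|_x\big)^2+\frac{|A|_x^{k-1}|B|_x}{(k-1)!}.
\end{equation}
We call the double sum the \emph{loss} and the last term the \emph{gain}.

Suppose that $\sigma$ has $n$ vertices, and let $x^\sigma\in\Delta$ list the proportions of its sorts. The number of pairs $\{u,v\}$ that give free sets in (R4) is
\[
\tfrac12\big(|Z_0|^2+|Z_1|^2\big)-\tfrac12\sum_{t\text{-blocks }D}\big(|D\cap Z_0|-|D\cap Z_1|\big)^2+O(n).
\]
Adding the contributions of (R5) and (R6), we see that the number of free sets of $\sigma$ is
\begin{equation}\label{eq:free}
p_\sigma(x^\sigma)n^k+O(n^{k-1}).
\end{equation}

Call a polynomial $\sum_{|\alpha|=k}\lambda_\alpha x^\alpha/\alpha!$ \emph{admissible} if all $\lambda_\alpha$ lie in $[0,1]$, no $k$th power of a variable occurs in it, and its difference from $e_k$ involves only special variables. Clearly $p$ is admissible.

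So is every $p_\sigma$. Indeed, write $\theta_{D,i}=|D\cap Z_i|/|Z_i|$, read as $0$ if $Z_i$ is empty. The monomials that consist of $z_i^2$, or of $z_0z_1$, and $k-2$ variables from $\cW_t$ have $\lambda_\alpha=1-\sum_D\theta_{D,i}^2$, or $\lambda_\alpha=\sum_D\theta_{D,0}\theta_{D,1}$, respectively, with sums over $t$-blocks. The gain contributes only to $z_0^{k-1}z_1$, with $\lambda_\alpha\in[0,1]$.

\begin{lemma}\label{lem:poly}
If $R$ is large enough, then there is $\xi>0$ such that every admissible polynomial $f$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At every maximum point of $f$ on $\Delta$, all coordinates lie in $[0.9/R,1.1/R]$.
\item If $x\in\Delta$ has a zero coordinate, then $f(x)\le p^*-\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $R\to\infty$, and all estimates are uniform in $f$. Note that $f-e_k$ is homogeneous of degree $k$ in $45$ variables and has bounded coefficients.

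Let $\Delta'$ be $\Delta$ or one of its facets. Let $x$ maximize $f$ on $\Delta'$, and let $\mu=x_i$ be its largest coordinate. At the center of $\Delta'$ we have $k!f=1-o(1)$, while admissibility gives $k!f(x)\le1-\mu^k$. Hence $\mu=o(1)$.

Let $j\neq i$ be any coordinate that does not vanish identically on $\Delta'$. Moving mass from $i$ to $j$ cannot increase $f$, so
\[
0\ge\partial_jf(x)-\partial_if(x)=(x_i-x_j)\,e_{k-2}\big((x_l)_{l\ne i,j}\big)+O(\mu^{k-1}).
\]
The value of $e_{k-2}$ here is $1/(k-2)!-o(1)$. Thus $x_i-x_j=O(\mu^2)$, and all these coordinates are $(1+o(1))/R$. This proves (a).

If $\Delta'$ is a facet, it also follows, by Maclaurin's inequality, that $f(x)\le\binom{R-1}k(R-1)^{-k}+O(R^{-3})$. On the other hand, $p^*\ge\binom RkR^{-k}-O(R^{-3})$. The second main term exceeds the first by $\Omega(R^{-2})$, which proves (b).
\end{proof}

From now on, $R$ and $\xi$ are fixed. Admissible polynomials have a common Lipschitz constant on $\Delta$, so (b) gives
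\begin{equation}\label{eq:small}
p_\sigma(x)\le p^*-\xi+O\big(\min_jx_j\big).
\end{equation}

\begin{lemma}\label{lem:Qupper}
We have $\log|\cQ_n|\le(p^*+o(1))n^k$.
\end{lemma}

\begin{proof}
There are $2^{o(n^k)}$ skeletons on $[n]$. By~\eqref{eq:free}, it suffices to show that $p_\sigma(x^\sigma)\le p^*+o(1)$, uniformly over these skeletons. If $|X|\le\sqrt n$, this follows from~\eqref{eq:small}. If $A$ or $B$ is empty, then $p_\sigma\le p$ on $\Delta$. We may thus assume that neither is the case.

Let $x$ be a maximum point of $p_\sigma$ on $\Delta$. We show that, at $x$, the gain is either at most the loss or is $o(1)$. Put $a=\max\{|A|_x,|B|_x\}>0$ and $z=z_0+z_1$. The gain is at most $a^k/(k-1)!$. By Lemma~\ref{lem:poly}(a), we have $w_t\ge18/R\ge8z$ for both $t$.

Every cell lies in exactly one $0$-block. The cells $A$ and $B$ lie in no $1$-block, and every other cell lies in exactly one. Start at whichever of $A$ and $B$ has weight $a$, and move from cell to cell through $0$-blocks and $1$-blocks alternately. This traces a path of distinct cells $C_1,\dots,C_\ell$. It stops either at the other one of $A$ and $B$, or because the next block consists of $C_\ell$ alone. Let $y_i=|C_i|_x$, and in the second case also let $y_{\ell+1}=0$. The squares $(y_i-y_{i+1})^2$ occur as different terms of the loss.

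Suppose first that $y_{s+1}\le a/2$ for some $s$, and take the least such $s$. Then $s\le2z/a$, and the Cauchy--Schwarz inequality gives
\[
\sum_{i=1}^s(y_i-y_{i+1})^2\ge\frac{a^2}{4s}\ge\frac{a^3}{8z}.
\]
Since $z\ge a$, the loss is at least
\[
\frac{(8z)^{k-2}}{2(k-2)!}\cdot\frac{a^3}{8z}\ge\frac{a^k}{2(k-2)!}\ge\frac{a^k}{(k-1)!},
\]
as required.

Otherwise, the path joins $A$ and $B$, and all its cells have weight greater than $a/2$. Hence $a\le2/\ell$. Number the path from $A$ to $B$ and pick $v_i\in C_i$. By (S2), each $(k-1)$-set $e\subseteq X$ may be colored with an index $i<\ell$ such that $v_i\in N(e)$ and $v_{i+1}\notin N(e)$. By (S3), no $k$-subset of $X$ is monochromatic. As $|X|>\sqrt n$, Ramsey's theorem forces $\ell\to\infty$, uniformly in $\sigma$. So the gain is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:Qlower}
There is $c>0$ such that $\log|\cQ_n|\ge\big(p^*+c(\log^{(k-2)}n)^{-k}\big)n^k$ for all large $n$.
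\end{lemma}

\begin{proof}
We first recall the standard coloring of shift graphs~\cite{EH,CV}. Let $q_1=n$ and $q_{r+1}=2\lceil\log q_r\rceil$. There is a coloring $\chi_r$ of the $r$-subsets of $[n]$ with $q_r$ colors such that
\[
\chi_r(v_1,\dots,v_r)\ne\chi_r(v_2,\dots,v_{r+1})\qquad\text{whenever }v_1<\dots<v_{r+1}.
\]
Indeed, let $\chi_1$ be injective. Let $\chi_{r+1}(v_1,\dots,v_{r+1})$ record the first binary position in which the two displayed colors differ, together with the digit of the first color there. If two consecutive $(r+1)$-sets record the same position, then they record different digits, as required. Put $\chi=\chi_{k-1}$ and $K=q_{k-1}=O(\log^{(k-2)}n)$, and take the colors of $\chi$ to be $1,\dots,K$.

Let $x$ maximize $p$ on $\Delta$, and assign sorts to $[n]$ so that sort $j$ has $x_jn+O(1)$ vertices. By Lemma~\ref{lem:poly}(a), we can choose disjoint sets $C_1,\dots,C_{2K}$ of size $\lfloor n/(2RK)\rfloor$, with the odd-numbered ones in $Z_0$ and the even-numbered ones in $Z_1$.

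Let $A=C_1$ and $B=C_{2K}$. Let the sets $C_{2i-1}\cup C_{2i}$ be $0$-blocks and the sets $C_{2i}\cup C_{2i+1}$ be $1$-blocks. Every other vertex of $Z$ forms a block by itself in both relations. Finally, let $N(e)=C_1\cup\dots\cup C_{\chi(e)}$.

Conditions (S1) and (S2) are clear. If $u\sim_tv$, $u\in N(e)$ and $v\notin N(e)$, then $u\in C_{\chi(e)}$. So (S3) holds because $\chi$ has no monochromatic $k$-set. For this skeleton $\sigma$, only singleton blocks contribute to the loss at $x^\sigma$, which is therefore $O(1/n)$. The gain is at least $(3RK)^{-k}/(k-1)!$, and $p(x^\sigma)=p^*-O(1/n)$. The lemma follows from~\eqref{eq:free}.
\end{proof}

\subsection{Passing to a finite forbidden family}

It remains to replace $\cQ$ by a finitely defined property without increasing its entropy.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call an assignment of sorts, or a skeleton, \emph{deficient} if some marker has fewer than $k-1$ vertices. By~\eqref{eq:free} and~\eqref{eq:small}, at most $2^{(p^*-\xi+o(1))g^k}$ $k$-graphs on $[g]$ realize a deficient skeleton. Fix $g\ge k$ so large that their number is at most $2^{k!p^*\binom gk}$. A \emph{key} is a $g$-vertex member of $\cQ$ that realizes no deficient skeleton.

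Let $h=g+2kR^g$, and let $\cP$ consist of the $k$-graphs whose induced subgraphs on at most $h$ vertices all lie in $\cQ$. Then $\cP$ is finitely defined and contains $\cQ$. By Lemma~\ref{lem:shearer}, at most $2^{p^*n^k}$ members of $\cP_n$ contain no induced key.

Suppose now that $G\in\cP_n$ and that $G[S]$ is a key. We claim that $G-S\in\cQ$. Consider a non-deficient assignment $\rho$ of sorts to $S$, and fix $k-1$ vertices of each marker. Using these vertices, we may read off from $G$ a candidate skeleton on $[n]\setminus S$. Rule (R1) gives the code, and hence the kind, of every vertex. Rule (R2), applied with $k-2$ of the fixed vertices of $M_t$, gives $\sim_t$. Rule (R3) gives the sets $N(e)$.

Say that $\rho$ \emph{fails} on $U\subseteq[n]\setminus S$ if the data read on $U$ do not form a skeleton realized by $G[U]$. A failure is caused by an invalid code, a violated condition or a violated rule. It is therefore witnessed by at most $2k$ vertices, and it persists on supersets.

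If $G-S\notin\cQ$, then every $\rho$ fails on $[n]\setminus S$. Taking a union of witnesses, we obtain a set $U$ of at most $2kR^g$ vertices on which every $\rho$ fails. However, $G[S\cup U]$ realizes some skeleton $\sigma$. As $G[S]$ is a key, the assignment $\rho$ that $\sigma$ induces on $S$ is not deficient. The data read with this $\rho$ on $U$ are exactly the restriction of $\sigma$ to $U$. This contradiction proves the claim.

Consequently,
\[
|\cP_n|\le2^{p^*n^k}+\binom ng2^{gn^{k-1}}|\cQ_{n-g}|,
\]
and Lemma~\ref{lem:Qupper} gives $\pi(\cP)\le k!p^*$. Hence $\err_\cP(n)\ge\log|\cQ_n|-p^*n^k$, and Lemma~\ref{lem:Qlower} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:sample}}\label{sec:proof}

The proof rests on two lemmas. The first lowers the number of vertices on which the structure of a $k$-set depends, at the cost of one exponential. After $k-2$ applications, the second finishes the argument at polynomial cost.

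Fix $G\in\cP$. A \emph{system} is a sequence $(V_1,\dots,V_m)$ of disjoint sets of vertices, with a linear order on their union in which $V_i$ precedes $V_j$ for $i<j$. Subsets always inherit this order. Consider a $k$-set $e=\{x_1<\dots<x_k\}$ in the union. Its \emph{label} is the non-decreasing sequence $\lambda\in[m]^k$ with $x_j\in V_{\lambda_j}$. Its \emph{type} is the element of $\Theta$ obtained from $G[e]$ by renaming each $x_j$ as $j$. For $2\le r\le k$, put
\[
d_r(\lambda)=\begin{cases}r&\text{if }\lambda_r=\lambda_k,\\ r-1&\text{otherwise.}\end{cases}
\]
The system is \emph{$r$-reduced} if there are functions $f_\lambda\colon V(G)^{d_r(\lambda)}\to\Theta$ such that every $k$-set $\{x_1<\dots<x_k\}$ with label $\lambda$ has type $f_\lambda(x_1,\dots,x_{d_r(\lambda)})$. Every system is $k$-reduced.

\begin{lemma}\label{lem:reduce}
For $m,t\ge2$, there is $t'=2^{\poly(mt)}$ with the following property. Let $3\le r\le k$, and let $(V_1,\dots,V_m)$ be $r$-reduced, with all $|V_i|\ge t'$. Then there is a random sequence of $t$-sets $A_i\subseteq V_i$ such that
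\begin{enumerate}[label=\textup{(\alph*)}]
\item the system $(A_1,\dots,A_m)$ is always $(r-1)$-reduced;
\item the law obtained by choosing this sequence and then a uniform element of $\prod A_i$ is within distance $1/m$ of the uniform law on $\prod V_i$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:base}
For $m\ge h$, there is $t=\poly(m)$ with the following property. If $(V_1,\dots,V_m)$ is $2$-reduced and all $|V_i|\ge t$, then a uniform element of $\prod V_i$ induces a structure that is inflatable in $\cP$ with probability at least $1-1/m$.
\end{lemma}

\subsection{Reducing a system}

Fix an $r$-reduced system and its functions $f_\lambda$. Two vertices $x,x'\notin P$ \emph{agree over} $P$ if replacing $x$ by $x'$ never changes the value of any $f_\lambda$ on a tuple whose other entries lie in $P$. If $|P|\le mt$, this equivalence relation has at most $D=2^{\poly(mt)}$ classes.

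A set $A$ is \emph{tidy over} $P$ if every $x\in A$ agrees with each later $x'\in A$ over $P\cup\{a\in A:a<x\}$. This is the end-homogeneity of Erd\H os and Rado~\cite{ER}, and their argument gives the following fact.
\begin{itemize}
\item[$(*)$] Given $b$ sets $P_1,\dots,P_b$ of size at most $(m-1)t+1$ and disjoint from $V_i$, every subset of $V_i$ of size at least $(2D^b)^t$ contains a $t$-set that is tidy over each $P_l$.
\end{itemize}
To see this, pass to a largest class of vertices that agree over each $P_l$ enlarged by the vertices selected so far. Select and remove the least vertex of this class, and repeat. At least $(2D^b)^{t-j}$ vertices remain after $j$ steps.

We need a tidy set that stays tidy when any one vertex from a later part is added to $P$. We also need to choose it without disturbing the joint distribution of the later parts. The next lemma achieves this by a de Finetti argument, similar to those of Brand\~ao and Harrow~\cite{BH}. Put $\eta=1/(3m^2)$.

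\begin{lemma}\label{lem:one}
There is an integer $L=\poly(mt)$ with the following property. Let $i\in[m]$ and $N\ge1$ be integers, and let $P\subseteq V_1\cup\dots\cup V_{i-1}$ have size at most $(m-1)t$. For $j\ge i$, let $U_j\subseteq V_j$ have size at least $2^LN$. Then one can choose at random a $t$-set $A\subseteq U_i$ and $N$-sets $U_j'\subseteq U_j$, for $j>i$, so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ is always tidy over $P$, and over $P\cup\{u\}$ for every $u\in\bigcup_{j>i}U_j'$;
\item a uniform element of $A\times\prod_{j>i}U_j'$ has law within distance $3\eta$ of the uniform law on $\prod_{j\ge i}U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $M$, put $T=(2D^{2Mm})^t/\eta$ and $B=t\log T$. Then $B\le M\poly(mt)$, so we may fix $M=\poly(mt)$ with $B\le\eta^2M^2$. Let $L=\lceil B+\log(1/\eta)\rceil$.

We begin by choosing a uniformly random $T$-set $W\subseteq U_i$. It suffices to prove the lemma for each fixed $W$, with $W$ in place of $U_i$ in (b).

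Let $u^1,\dots,u^{2M}$ be independent uniform elements of $\prod_{j>i}U_j$, and let $S$ be the set of their entries. By $(*)$, all but at most $\eta T$ elements of $W$ can be partitioned into $t$-sets that are tidy over $P$ and over $P\cup\{u\}$ for every $u\in S$. Do this by a rule that depends only on $S$, and let $A$ be a uniformly random part. Then $\HH(A)\le B$. Moreover, if $a$ is uniform in $A$, then for every $s$ the law of $(a,u^s)$ is within distance $\eta$ of the uniform law on $W\times\prod_{j>i}U_j$. This settles the case $i=m$, so assume that $i<m$.

For $0\le s<2M$, let $Z_s=(A,u^1,\dots,u^s)$, and put
\[
\alpha_s=\sum_{j>i}\HH(u_j^{s+1}\mid Z_s),\qquad \beta_s=\HH(u^{s+1}\mid Z_s),\qquad H_0=\sum_{j>i}\log|U_j|.
\]
Clearly $\beta_s\le\alpha_s\le H_0$. Interchanging $u_j^{s+1}$ and $u_j^{s+2}$ for a single $j$ preserves the joint law of all our variables, including $A$. Hence, for $s\le2M-2$,
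\[
\beta_s=\sum_{j>i}\HH\big(u_j^{s+1}\mid Z_s,(u_l^{s+1})_{l<j}\big)=\sum_{j>i}\HH\big(u_j^{s+2}\mid Z_s,(u_l^{s+1})_{l<j}\big)\ge\alpha_{s+1}.
\]
In particular, $\beta_s\le\alpha_M$ for $s\ge M$. Therefore
\[
2MH_0-B\le\HH(u^1,\dots,u^{2M}\mid A)=\sum_{s<2M}\beta_s\le MH_0+M\alpha_M,
\]
and so
\[
\sum_{s<M}(\alpha_s-\beta_s)\le\alpha_0-\alpha_M\le B/M.
\]
Fix $s<M$ with $\alpha_s-\beta_s\le B/M^2\le\eta^2$, and let $\nu_j$ be the law of $u_j^{s+1}$ given $Z_s$. By Lemma~\ref{lem:pinsker}, the law of $u^{s+1}$ given $Z_s$ has expected distance at most $\eta$ from $\bigotimes_j\nu_j$. Note that $A$ is tidy over $P\cup\{u\}$ for every $u$ in the support of any $\nu_j$.

Call a value of $Z_s$ \emph{good} if its value of $A$ has probability at least $\eta T^{-t}$ given its values of $u^1,\dots,u^s$. Then $Z_s$ is good with probability at least $1-\eta$. Since $u^{s+1}$ is independent of $u^1,\dots,u^s$, for a good value every atom of $\nu_j$ is at most $T^t/(\eta|U_j|)\le1/N$. Such a distribution is a mixture of uniform distributions on $N$-subsets of its support, as these are the extreme points of the corresponding polytope.

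Now sample $Z_s$ conditioned on being good, and then sample the sets $U_j'$ independently from these mixtures. Then (a) holds. The leftover part of $W$, the passage to $\bigotimes_j\nu_j$ and the conditioning each contribute at most $\eta$ to the distance in (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $t'=2^{mL}$. Starting with $U_j=V_j$, apply Lemma~\ref{lem:one} for $i=1,\dots,m$ in turn. At step $i$, take $N=2^{(m-i)L}$ and $P=P_i=A_1\cup\dots\cup A_{i-1}$, call the resulting $t$-set $A_i$, and replace each $U_j$ by $U_j'$. The distances add up to at most $3\eta m=1/m$, which gives (b).

For (a), take $k$-sets $\{x_1<\dots<x_k\}$ and $\{x_1'<\dots<x_k'\}$ in $\bigcup A_i$ with the same label $\lambda$ and the same first $d_{r-1}(\lambda)$ elements. We must show that they have the same type. Put $d=d_r(\lambda)$.

Unless $\lambda_{r-1}<\lambda_r=\lambda_k$, we have $d_{r-1}(\lambda)=d-1$. In this case $f_\lambda(x_1,\dots,x_{d-1},x_d)=f_\lambda(x_1,\dots,x_{d-1},x_d')$, because $A_{\lambda_d}$ is tidy over $P_{\lambda_d}$.

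In the remaining case, $d=r$ and $d_{r-1}(\lambda)=r-2$. Write $i=\lambda_{r-1}$ and $j=\lambda_r$, so that $i<j$. Since $A_i$ is tidy over $P_i\cup\{x_r\}$, and $A_j$ is tidy over $P_j$, we obtain
\[
f_\lambda(x_1,\dots,x_{r-2},x_{r-1},x_r)=f_\lambda(x_1,\dots,x_{r-2},x_{r-1}',x_r)=f_\lambda(x_1,\dots,x_{r-2},x_{r-1}',x_r').\qedhere
\]
\end{proof}

\subsection{Inflating a sample of a $2$-reduced system}

For $\gamma\in\Theta$, a \emph{$\gamma$-clique} in an ordered set of vertices is an $h$-set all of whose $k$-subsets have type $\gamma$. We first decide, for each vertex, into which kind of clique it will be blown up.

\begin{lemma}\label{lem:rich}
There is a constant $E$ with the following property. Let $0<\beta\le1/2$, and let $V$ be an ordered set of at least $\beta^{-E}$ vertices. Then there is a map $c\colon V\to\Theta$ such that, for every $\gamma$, every set $S\subseteq c^{-1}(\gamma)$ with $|S|\ge\beta|V|$ contains at least $\beta^E|V|^h$ $\gamma$-cliques.
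\end{lemma}

\begin{proof}
By Ramsey's theorem and averaging, there are constants $R_0$ and $\kappa>0$ such that every set $U$ with $|U|\ge R_0$ contains at least $\kappa|U|^h$ $\gamma$-cliques for some $\gamma$. Identify $\Theta$ with $[q]$, and put $\eps=\beta/2$ and $\delta=\kappa\eps^{(q+1)h}$. For a large constant $E$, we have $\delta\ge\beta^E$ and $\eps^{q+1}|V|\ge R_0$.

Call a non-empty set $U\subseteq V$ \emph{$\gamma$-rich} if each of its subsets of size at least $\eps|U|$ contains at least $\delta|V|^h$ $\gamma$-cliques. Every set $U_0$ of size at least $\eps|V|$ contains a set that is $\gamma$-rich for some $\gamma$. Otherwise, we could find $U_0\supseteq U_1\supseteq\dots\supseteq U_q$ such that $|U_\gamma|\ge\eps|U_{\gamma-1}|$ and $U_\gamma$ has fewer than $\delta|V|^h$ $\gamma$-cliques. Then $U_q$ would contradict the choice of $\kappa$.

Remove rich sets from $V$ until fewer than $\eps|V|$ vertices remain. Let $c$ be $\gamma$ on each set removed as $\gamma$-rich, and arbitrary on the remainder. A set $S$ as in the statement has at least $\eps|V|$ vertices in the sets removed as $\gamma$-rich. It thus contains at least an $\eps$-fraction of one of them.
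\end{proof}

The next lemma uses dependent random choice (see~\cite{FS}). The point is that its conclusion does not involve $\beta$, so it can be iterated with the maps $c$ fixed.

\begin{lemma}\label{lem:drc}
Let $V$, $\beta$ and $c$ be as in Lemma~\ref{lem:rich}, let $F=3(E+1)$, and let $2\beta\le\rho\le1/2$. Let $\Omega$ be a non-empty finite set, and suppose that $Y\subseteq c^{-1}(\gamma)\times\Omega$ has size at least $\rho|V||\Omega|$. Then $Y\supseteq B\times\Omega'$ for some $\gamma$-clique $B$ and some $\Omega'\subseteq\Omega$ with $|\Omega'|\ge\rho^F|\Omega|$.
\end{lemma}

\begin{proof}
Let $\ell\ge1$ be the largest integer with $\rho^\ell\ge2\beta$. Then $\beta>\rho^{\ell+1}/2\ge\rho^{3\ell}$. Choose $\omega_1,\dots,\omega_\ell\in\Omega$ uniformly and independently, and let $S$ be the set of $x$ with $(x,\omega_j)\in Y$ for all $j$. By convexity, $\mathbb E|S|\ge2\beta|V|$, so $|S|\ge\beta|V|$ with probability at least $\beta$.

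The expected number of $\gamma$-cliques in $S$ is therefore at least $\beta^{E+1}|V|^h$. It equals $\sum_Bd(B)^\ell$, where the sum is over $\gamma$-cliques and $d(B)$ is the fraction of $\omega$ with $B\times\{\omega\}\subseteq Y$. Hence some $B$ has $d(B)^\ell\ge\beta^{E+1}\ge\rho^{F\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Put $\theta=|\Theta|^{-h^k}m^{-h-1}$, $\beta=\theta^{F^h}/2$ and $t=\lceil\beta^{-E}\rceil=\poly(m)$. Let $c_i\colon V_i\to\Theta$ be given by Lemma~\ref{lem:rich}. For $v\in\prod V_i$ and a label $\lambda$, define
\[
\tau_\lambda(v)=\begin{cases}
c_i(v_i)&\text{if }\lambda=(i,\dots,i),\\
f_\lambda(v_{\lambda_1},v_{\lambda_2})&\text{if }\lambda_1<\lambda_2=\lambda_k,\\
f_\lambda(v_{\lambda_1})&\text{if }\lambda_2<\lambda_k.
\end{cases}
\]
For an $h$-set $I\subseteq[m]$, the \emph{$I$-profile} of $v$ is the list of values $\tau_\lambda(v)$ over labels $\lambda\in I^k$. It depends only on $(v_i)_{i\in I}$, and there are at most $|\Theta|^{h^k}$ possibilities for it. Let $Y_I(v)$ be the set of elements of $\prod_{i\in I}V_i$ that have the same $I$-profile as $v$.

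With probability at least $1-m^h|\Theta|^{h^k}\theta=1-1/m$, a uniform $v$ has the property that every $Y_I(v)$ has density at least $\theta$. Fix such a $v$. Order $[m]\times[N]$ lexicographically, with parts $\{i\}\times[N]$, and let $G_N$ be the structure on this set in which every $k$-set with label $\lambda$ has type $\tau_\lambda(v)$. If $\lambda$ is strictly increasing, then $\tau_\lambda(v)$ is the type of $\{v_{\lambda_1},\dots,v_{\lambda_k}\}$. So $G_N$ is an $N$-blow-up of $G[\{v_1,\dots,v_m\}]$, and it remains to show that $G_N\in\cP$.

Fix an $h$-set $I$. Apply Lemma~\ref{lem:drc} to the coordinates of $Y_I(v)$ one at a time, with $\rho=\theta,\theta^F,\dots,\theta^{F^{h-1}}$. Each time, $\Omega$ is the product of the remaining sets $V_i$, which is a single point in the last step, and the set $\Omega'$ is the next $Y$. We obtain $c_i(v_i)$-cliques $B_i\subseteq V_i$ with $\prod_{i\in I}B_i\subseteq Y_I(v)$.

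Every $k$-set in $\bigcup_{i\in I}B_i$ with label $\lambda$ has type $\tau_\lambda(v)$. For constant $\lambda$, this holds because the $B_i$ are cliques. For any other $\lambda$, the type is the value of $f_\lambda$ on one vertex, or on two vertices from different parts, and these are entries of an element of $\prod B_i\subseteq Y_I(v)$.

Any set of at most $h$ vertices of $G_N$ lies in $I\times[N]$ for some $I$. By the above, it induces a copy of an induced substructure of $G$. Since $\cP$ is $h$-local, $G_N\in\cP$.
\end{proof}

We can now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $t_2\ge m$ be the value of $t$ in Lemma~\ref{lem:base}. For $3\le r\le k$, let $t_r$ be the value of $t'$ in Lemma~\ref{lem:reduce} for $t=t_{r-1}$. Since $mt_r\le2^{\poly(mt_{r-1})}$, there is a constant $C_1$ such that $s_r=(mt_r)^{C_1}$ satisfies $s_r\le2^{s_{r-1}}$. As $s_2=\poly(m)$, the hypothesis $\log^{(k-2)}n\ge m^C$ implies $n\ge mt_k$ if $C$ is large.

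Choose disjoint $t_k$-sets $V_1,\dots,V_m\subseteq[n]$ uniformly at random, and order their union to form a system. The entries of a uniform element of $\prod V_i$ then form a uniformly random $m$-subset of $[n]$.

This system is $k$-reduced. Applying Lemma~\ref{lem:reduce} for $r=k,\dots,3$, we obtain a random $2$-reduced system with parts of size $t_2$. A uniform element of the product of its parts has law within distance $(k-2)/m$ of the uniform law on $\prod V_i$. By Lemma~\ref{lem:base}, this element induces an inflatable structure with probability at least $1-1/m$. The theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine how large $n$ must be, in the worst case, for $\log|\cP_n|/\binom nk$ to be within $\eps$ of the entropy of a finitely defined property. It suffices to take $n$ to be a $(k-2)$-fold exponential of a power of $1/\eps$, and for $k\ge3$ no smaller number of exponentials will do.

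We have made no attempt to optimize the exponent $c$ in Theorem~\ref{thm:upper}. It would be interesting to know whether, for $k\ge3$, it may be chosen independently of the size of the forbidden structures. The forbidden family in Theorem~\ref{thm:lower} is very large. We do not know whether a power saving can fail for the $3$-graphs that avoid a single induced subgraph.

\begin{thebibliography}{99}

\bibitem{Al} V.~E. Alekseev, \emph{Range of values of entropy of hereditary classes of graphs}, Diskret. Mat. \textbf{4} (1992), 148--157.

\bibitem{ABBM} N.~Alon, J.~Balogh, B.~Bollob\'as and R.~Morris, \emph{The structure of almost all graphs in a hereditary property}, J. Combin. Theory Ser. B \textbf{101} (2011), 85--110.

\bibitem{BBS} J.~Balogh, B.~Bollob\'as and M.~Simonovits, \emph{The number of graphs without forbidden subgraphs}, J. Combin. Theory Ser. B \textbf{91} (2004), 1--24.

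\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BT95} B.~Bollob\'as and A.~Thomason, \emph{Projections of bodies and hereditary properties of hypergraphs}, Bull. London Math. Soc. \textbf{27} (1995), 417--424.

\bibitem{BT97} B.~Bollob\'as and A.~Thomason, \emph{Hereditary and monotone properties of graphs}, The Mathematics of Paul Erd\H os II, Springer, 1997.

\bibitem{BH} F.~G.~S.~L. Brand\~ao and A.~W. Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Comm. Math. Phys. \textbf{353} (2017), 469--506.

\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl and J.~B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

\bibitem{CV} R.~Cole and U.~Vishkin, \emph{Deterministic coin tossing with applications to optimal parallel list ranking}, Inform. and Control \textbf{70} (1986), 32--53.

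\bibitem{DN} R.~Dotson and B.~Nagle, \emph{Hereditary properties of hypergraphs}, J. Combin. Theory Ser. B \textbf{99} (2009), 460--473.

\bibitem{EFR} P.~Erd\H os, P.~Frankl and V.~R\"odl, \emph{The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent}, Graphs Combin. \textbf{2} (1986), 113--121.

\bibitem{EH} P.~Erd\H os and A.~Hajnal, \emph{On chromatic number of infinite graphs}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{EKR} P.~Erd\H os, D.~J. Kleitman and B.~L. Rothschild, \emph{Asymptotic enumeration of $K_n$-free graphs}, Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Accad. Naz. Lincei, 1976, 19--27.

\bibitem{ER} P.~Erd\H os and R.~Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) \textbf{2} (1952), 417--439.

\bibitem{FOU} V.~Falgas-Ravry, K.~O'Connell and A.~Uzzell, \emph{Multicolour containers, extremal entropy and counting}, Random Structures Algorithms \textbf{54} (2019); arXiv:1801.05195.

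\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{GKL} A.~Grzesik, D.~Kr\'al' and L.~M. Lov\'asz, \emph{Elusive extremal graphs}, arXiv:1807.01141.

\bibitem{Is} Y.~Ishigami, \emph{The number of hypergraphs and colored hypergraphs with hereditary properties}, arXiv:0712.0425.

\bibitem{KNR} Y.~Kohayakawa, B.~Nagle and V.~R\"odl, \emph{Hereditary properties of triple systems}, Combin. Probab. Comput. \textbf{12} (2003), 155--189.

\bibitem{KS} G.~Kozma and W.~Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023), 665--698.

\bibitem{Mo} A.~Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecomm. \textbf{19} (2008), 385--403.

\bibitem{PS} H.~J. Pr\"omel and A.~Steger, \emph{Excluding induced subgraphs III: a general asymptotic}, Random Structures Algorithms \textbf{3} (1992), 19--31.

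\bibitem{RT} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proceedings of SODA 2012, 373--387.

\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{Te1} C.~Terry, \emph{Structure and enumeration theorems for hereditary properties in finite relational languages}, Ann. Pure Appl. Logic \textbf{169} (2018); arXiv:1607.04902.

\bibitem{Te2} C.~Terry, \emph{$\mathrm{VC}_\ell$-dimension and the jump to the fastest speed of a hereditary $\mathcal L$-property}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3111--3126.

\end{thebibliography}

\end{document}
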